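\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs,tabularx,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\tr}{^{\intercal}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\umv}{\mathsf{u}\tr\mathsf{Mv}}

\title{Short Proofs for Systematic Linear Data Structures, \\ Rigidity, and Vector-Matrix-Vector Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Natarajan Ramamoorthy and Rashtchian proved three theorems about inner product queries over $\F_2$. They characterized the systematic linear model by rigidity, showed that rank one matrices form a rigid set, and gave a cell probe lower bound for the vector-matrix-vector problem that tolerates exponentially small advantage. We give simpler proofs of all three, with no loss in the constants. Both directions of the equivalence are read off from one linear system. The rigidity bound takes one application of Hoeffding's inequality. The largest saving is in the cell probe bound, where we sample the cells independently of the input and compute one moment. This removes the encoding of addresses, the direct sum step, and the discrepancy argument. It also determines the best advantage of a one-way protocol for the problem up to a constant factor.
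\end{abstract}

\section{Introduction}

Rigidity measures how many entries of a matrix must change before its rank becomes small. Valiant introduced the notion to prove circuit lower bounds~\cite{Valiant}, and Dvir, Golovnev, and Weinstein connected it to static data structures~\cite{DGW}. Natarajan Ramamoorthy and Rashtchian~\cite{NR} then identified a model in which the connection is exact: a set of queries is hard for systematic linear data structures precisely when it is rigid. Most of the technical work in their paper goes into two lower bounds for rank one queries, one on rigidity and one in the cell probe model.

We reprove the equivalence and both lower bounds. The original proofs are the simplest earlier ones that we know of, and Table~\ref{table:compare} compares them with ours. The equivalence already had a short proof, so the gain there is modest. The cell probe bound took several pages and now takes about one. We use no result of~\cite{NR}, and we claim no asymptotic improvement to the three theorems.

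\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabularx}{\textwidth}{@{}lXX@{}}
\toprule
Result & Proof in~\cite{NR} & This work\\
\midrule
Equivalence & Two separate directions; a distance inequality; a fooling input & One criterion for a set of probes to suffice\\
Rigidity & Round the dimension; project the subspace onto blocks; find a point far from all projections; repeat and pad it; decompose & Hoeffding's inequality for a random matrix with repeated rows; decompose\\
Cell probe & Make the advantage nonnegative on each input; sample cells for each input; encode addresses; send a majority bit; direct sum; discrepancy; rank of a random matrix & Sample cells once; take an even moment; count subspaces\\
\bottomrule
\end{tabularx}
\caption{The steps in each proof.}
\label{table:compare}
\end{table}

\subsection{Rigid sets and the systematic linear model}

Logarithms are base two. We write $d_H(q,U)$ for the Hamming distance from $q$ to the nearest point of $U$, and $e_1,\ldots,e_n$ for the standard basis of $\F_2^n$. The first definition is due to Alon, Panigrahy, and Yekhanin~\cite{APY}, and the second is the model of~\cite{NR}.

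\begin{definition}[Rigid Set]
We call $Q\subseteq\F_2^n$ an $(r,t)$-rigid set if $\max_{q\in Q}d_H(q,U)\ge t$ whenever $U\subseteq\F_2^n$ is a subspace with $\dim U\le r$.
\end{definition}

\begin{definition}[Systematic Linear Model]
A data structure for a query set $Q\subseteq\F_2^n$ fixes $a_1,\ldots,a_r\in\F_2^n$ and keeps the redundant bits $\inner{a_1}{v},\ldots,\inner{a_r}{v}$ next to its input $v\in\F_2^n$. Given $q\in Q$, it reads the redundant bits for free, probes some coordinates of $v$, and returns $\inner{q}{v}$ as a linear function of what it has read. The least achievable worst-case number of probes is $T(Q,r)$.
\end{definition}

\subsection{The equivalence}

We compute the cost of each query exactly, which settles both directions at once.

\begin{theorem}[{\cite[Theorem 1]{NR}}]\label{thm:equiv}
Every nonempty $Q\subseteq\F_2^n$ satisfies
\[
T(Q,r)=\min_{\dim U\le r}\ \max_{q\in Q}\ d_H(q,U).
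\]
In other words, $T(Q,r)\ge t$ exactly when $Q$ is $(r,t)$-rigid.
\end{theorem}

\begin{proof}
Fix $a_1,\ldots,a_r$ with span $U$, an input $v$, and a query $q$. Once the coordinates in $I$ have been probed, the inputs that remain possible are the solutions $x$ of
\[
\inner{a_j}{x}=\inner{a_j}{v}\quad(j\le r),\qquad \inner{e_i}{x}=\inner{e_i}{v}\quad(i\in I).
\]
A consistent linear system determines the value of a linear form if and only if that form is a linear combination of the left-hand sides. The value is then the same combination of the right-hand sides, which is a permitted output. Hence
\[
\text{probing $I$ suffices}\iff q\in U+\mathrm{span}\{e_i: i\in I\}.
\]
This condition does not involve $v$, and the smallest $I$ that meets it has size $d_H(q,U)$. Maximize over $q$ and minimize over $U$.
\end{proof}

The argument allows adaptive probes and nonlinear output functions, and it shows that all inputs are equally hard. The linear algebra behind it is the same as in~\cite{NR}, where parts of the equivalence are traced to~\cite{JS,PRS}. A similar characterization of non-systematic linear data structures appears in~\cite{DGW}.

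\subsection{The vector-matrix-vector problem}

From now on $n=N^2$ for an integer $N$, and we identify $N\times N$ binary matrices with vectors in $\F_2^n$. In the $\umv$ problem, the input is such a matrix $M$, a query is a pair $u,v\in\F_2^N$, and the answer is $u\tr Mv=\inner{uv\tr}{M}$. The relevant query set is therefore
\[
\Upsilon=\{uv\tr : u,v\in\F_2^N\}.
\]
We also study this problem in Yao's cell probe model~\cite{Yao}. A data structure with space $s$, word size $w$, and time $t$ maps $M$ in any way to $s$ cells of $w$ bits, and it answers each query after at most $t$ adaptive probes to these cells. In a randomized data structure, both phases may use shared coins.

Before~\cite{NR}, lower bounds for the problem were proved by Chakraborty, Kamma, and Larsen for systematic data structures~\cite{CKL}, and by Chattopadhyay, Kouck\'y, Loff, and Mukhopadhyay in the cell probe model~\cite{CKLM}. The next two theorems gained a logarithmic factor over these, for linear redundant bits and for linear space respectively.

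\subsection{The two lower bounds and the origins of their proofs}

\begin{theorem}[{\cite[Theorem 2]{NR}}]\label{thm:rigid}
For $n\ge4$ and $r\le n/2$, the set $\Upsilon$ is $(r,t)$-rigid, and hence $T(\Upsilon,r)\ge t$, where
\[
t=\frac{n^{3/2}}{128\max\{\sqrt n,r\}}.
\]
\end{theorem}

The original statement assumes $n\ge1024$ and leaves the restriction on $r$ implicit. Its proof needs a block of at least $2r$ coordinates, and some restriction is necessary because the statement fails at $r=n$. Our proof in Section~\ref{sec:rigid} extends to $r\le 7n/8$. It keeps the idea of splitting a distant matrix with repeated rows into few rank one matrices. That idea comes from~\cite{NR}, where it is credited in turn to the approach of~\cite{APY}.

\begin{theorem}[{\cite[Theorem 3]{NR}}]\label{thm:cell}
Consider a randomized data structure for the $\umv$ problem with space $s$, word size $w$, and time $t$. Suppose that its success probability is at least $\frac12+2^{-\sqrt n/64}$, even just on average over uniform $M,u,v$. Then
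\begin{equation}\label{eq:clean}
t\ge\min\left\{\frac{\sqrt n}{3\log\frac{22sw}{n}},\ \frac{n}{4w}\right\}.
\end{equation}
Moreover, with $\alpha=2\left(w+\log\frac{sw}{n}\right)$,
\begin{equation}\label{eq:original}
t\ge\frac1{36}\min\left\{\frac{\sqrt n}{\log\frac{s\alpha}{n}},\ \frac{n}{\alpha}\right\}.
\end{equation}
\end{theorem}

Inequality~\eqref{eq:original} is the form stated in~\cite{NR}, with the largest constant that the statement there allows. The proof is in Section~\ref{sec:cell}. As in~\cite{NR}, we use cell sampling~\cite{Siegel,PTW,Larsen} to obtain a one-way protocol; see also~\cite{LWY} for dynamic problems. Our sample does not depend on the input. Larsen, Pagh, Persiano, Pitassi, Yeo, and Zamir used such a sample for non-adaptive dictionaries~\cite{LPPPYZ}. Here it handles adaptive probes as well, because we only need an average over inputs.

To analyze the protocol, we borrow a moment method from work on correlation bounds by Ben-Eliezer, Hod, and Lovett~\cite{BHL} and by Bhrushundi, Harsha, Hatami, Kopparty, and Kumar~\cite{BHHKK}. Raz used a similar device for extractors~\cite{Raz}. The closest argument is the one in~\cite{BHHKK}, which reduces the correlation of a random multilinear form to the probability that a sum of random rank one tensors vanishes. Its bilinear case already yields a one-way bound of the kind we need, with a weaker constant in the exponent. That paper estimates the probability by studying the span of random rank one tensors. For matrices, we replace this analysis with a union bound over subspaces (Lemma~\ref{lem:zero}).

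\section{Rigidity of Rank One Matrices}\label{sec:rigid}

The only tool we need is a standard tail bound.

\begin{proposition}[Hoeffding~\cite{Hoeffding}]\label{prop:hoeffding}
If $Y$ is a sum of independent random variables $Y_j\in[0,c_j]$ and $\lambda>0$, then $\Pr[Y\le\E Y-\lambda]\le\exp\bigl(-2\lambda^2/\sum_jc_j^2\bigr)$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:rigid}}

Let $U$ be a subspace of dimension at most $r$. Set $R=\max\{N,r\}\le n/2$ and $b=\lfloor n/(2R)\rfloor$, so that $n/(4R)\le b\le N$. Split the $N$ rows into $k=\lceil N/b\rceil\le 2N/b\le 8R/N$ groups of size at most $b$, with indicator vectors $u_1,\ldots,u_k$. Choose $v_1,\ldots,v_k\in\F_2^N$ uniformly and independently, and let
\[
X=u_1v_1\tr+\cdots+u_kv_k\tr .
\]
For a fixed matrix $A$, the distance $d_H(X,A)$ has mean $n/2$. It is a sum of independent terms, one for each group and column. Their ranges $[0,c_j]$ satisfy $c_j\le b$ and $\sum_j c_j=n$, so $\sum_jc_j^2\le bn\le n^2/(2R)$. Proposition~\ref{prop:hoeffding} with $\lambda=7n/16$ gives
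\[
\Pr[d_H(X,A)\le n/16]\le e^{-49R/64}<2^{-r}.
\]
By a union bound over $A\in U$, some outcome has $d_H(X,U)>n/16$. Adding up the points of $U$ nearest to the summands shows that $d_H(X,U)\le\sum_i d_H(u_iv_i\tr,U)$. Thus some $i$ satisfies
\[
d_H(u_iv_i\tr,U)>\frac{n}{16k}\ge\frac{n^{3/2}}{128R},
\]
as required. \qed

\begin{remark}[Larger dimension]
For $n/2\le r\le 7n/8$, take $b=1$ and $k=N$, so that $X$ is uniform. A Hamming ball of radius $n/64$ has at most $(64e)^{n/64}<2^{n/8}$ points, so some $X$ has $d_H(X,U)>n/64$. One of its summands is then at distance more than $N/64\ge n^{3/2}/(128r)$ from $U$.
\end{remark}

\section{The Cell Probe Lower Bound}\label{sec:cell}

\paragraph{Proof outline for Theorem~\ref{thm:cell}.}
Alice holds $M$ and Bob holds $(u,v)$. They agree on a set of cells in advance, and Alice sends its contents. Bob runs the query algorithm and abstains if it leaves the set. Averaged over the choice of the set, his advantage is that of the data structure times the probability of capturing $t$ given cells. We compare this with an upper bound that holds for every one-way protocol.

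\paragraph{Preliminaries.}
In an \emph{$m$-bit protocol}, Alice sends $z(M)\in\{0,1\}^m$. On receiving $z$, Bob outputs $f_z(u,v)\in\{-1,0,1\}$, where $0$ means that he abstains. The \emph{advantage} of the protocol is
\[
\E_{M,u,v}\left[f_{z(M)}(u,v)\,(-1)^{u\tr Mv}\right],
\]
with $M,u,v$ uniform and independent. Likewise, a data structure that succeeds with probability $\frac12+\frac\varepsilon2$ on such inputs has advantage $\varepsilon$.

\begin{theorem}\label{thm:oneway}
Every $m$-bit protocol has advantage at most $2^{\sqrt m-N+2}$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:oneway}}

\begin{lemma}\label{lem:zero}
If $u_1,v_1,\ldots,u_k,v_k\in\F_2^N$ are uniform and independent, then
\[
\Pr\left[u_1v_1\tr+\cdots+u_kv_k\tr=0\right]\le2^{k+k^2/4-kN}.
\]
\end{lemma}

\begin{proof}
The sum equals $AB\tr$, where $A$ and $B$ are the independent uniform $N\times k$ matrices with columns $u_i$ and $v_i$. If $AB\tr=0$, then some subspace $W\subseteq\F_2^k$ contains the rows of $A$ while $W^\perp$ contains the rows of $B$. For a fixed $W$ this has probability
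\[
\left(|W|/2^k\right)^N\left(|W^\perp|/2^k\right)^N=2^{-kN}.
\]
There are at most $2^{k+k^2/4}$ subspaces. Indeed, a reduced echelon basis is specified by its set of pivot columns and, if there are $d$ pivots, by $d(k-d)\le k^2/4$ further bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oneway}]
Let $g_z(M)=\E_{u,v}\bigl[f_z(u,v)(-1)^{u\tr Mv}\bigr]$, so the advantage is $\delta=\E_M[g_{z(M)}(M)]$. Let $k$ be the even integer with $2\sqrt m<k\le2\sqrt m+2$. For each fixed $z$, expanding the power gives
\[
\E_M\left[g_z(M)^k\right]
=\E_{u_1,v_1,\ldots,u_k,v_k}\left[\prod_{i=1}^kf_z(u_i,v_i)\cdot\E_M(-1)^{\inner{\sum_iu_iv_i\tr}{M}}\right]
\le\Pr\left[\sum_{i=1}^ku_iv_i\tr=0\right],
\]
because the inner expectation is $1$ if the sum vanishes and $0$ otherwise. Even powers are convex and nonnegative, so Lemma~\ref{lem:zero} yields
\[
\delta^k\le\E_M\left[g_{z(M)}(M)^k\right]\le\sum_{z\in\{0,1\}^m}\E_M\left[g_z(M)^k\right]\le2^{m+k+k^2/4-kN}.
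\]
Take $k$-th roots, and use $m/k\le\sqrt m/2$ and $k/4\le(\sqrt m+1)/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cell}}

Since the success probability is at most $1$, we have $N\ge64$. By averaging, fix the coins to obtain a deterministic data structure with advantage $\varepsilon\ge2^{1-N/64}$. Alice could send its whole memory, so Theorem~\ref{thm:oneway} gives $\sqrt{sw}\ge N-N/64-1\ge31N/32$. Therefore
\begin{equation}\label{eq:space}
sw\ge 15n/16.
\end{equation}
Let $\ell=\lfloor n/(4w)\rfloor\le s$. If $t>\ell$, then $t>n/(4w)$ and \eqref{eq:clean} holds. So assume $t\le\ell$, and add dummy probes until every run reads exactly $t$ distinct cells.

Each set $S$ of $\ell$ cells defines a protocol with $\ell w\le n/4$ bits. Alice sends the contents of $S$, and Bob simulates the query algorithm. He outputs $0$ if it probes a cell outside $S$, and otherwise he outputs its answer as a sign. For every fixed $M,u,v$, a uniformly random $S$ contains the $t$ probed cells with the same probability
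\[
p=\binom{\ell}{t}\Big/\binom{s}{t}.
\]
The average advantage of these protocols is thus exactly $p\varepsilon$. By Theorem~\ref{thm:oneway}, $p\varepsilon\le2^{2-N/2}$, and so $1/p\ge2^{N/2-N/64-1}\ge2^{N/3}$. In particular $p<1$, which forces $\ell\ge t\ge1$ and hence $\ell\ge n/(8w)$. The estimates $\binom st\le(es/t)^t$ and $\binom\ell t\ge(\ell/t)^t$ now give
\[
2^{N/3}\le\frac1p\le\left(\frac{es}{\ell}\right)^t\le\left(\frac{22sw}{n}\right)^t,
\]
which proves \eqref{eq:clean}.

It remains to express the bound in terms of $\alpha$. By \eqref{eq:space}, $\log\frac{sw}n>-0.1$. Hence $\alpha\ge1.8w$, and $y=s\alpha/n$ exceeds $1.6$. It follows that $22sw/n\le22y\le y^8$. The two terms in \eqref{eq:clean} are then at least $\sqrt n/(24\log y)$ and $n/(4\alpha)$, which proves \eqref{eq:original}. \qed

\begin{remark}[Tightness of Theorem~\ref{thm:oneway}]
Let $m=a^2$ for an integer $a\le N$, and write $M=\left(\begin{smallmatrix}P&B\\C&D\end{smallmatrix}\right)$ with $D$ of size $a\times a$. The block $P$ is invertible with probability at least $\prod_{i\ge1}(1-2^{-i})>1/4$. Alice sends the Schur complement $D+CP^{-1}B$ in that case, and the zero matrix otherwise. Bob places her message in the lower right corner of an otherwise zero matrix $L$ and outputs $(-1)^{u\tr Lv}$. His advantage on $M$ is $\Pr_v[(M+L)v=0]=2^{-\mathrm{rank}(M+L)}$. This is always positive, and it equals $2^{a-N}$ when $P$ is invertible. The protocol therefore has advantage at least $2^{\sqrt m-N-2}$. Rounding $\sqrt m$ down shows that Theorem~\ref{thm:oneway} is tight up to a constant factor for every $m\le n$.
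\end{remark}

\end{document}
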